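# One-fold Integrals and Error Bounds for Amplitude Correlations in Open Chaotic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-point S-matrix correlation function of Verbaarschot, Weidenmüller and Zirnbauer is a double integral in the time domain. We find coordinates in which its weight is elementary and its integrand depends only weakly on one variable. At ideal coupling this gives the exact result in elementary functions for any number of channels. At arbitrary coupling it gives a one-fold integral with a computable error bound and relative error $O(1/\sum_eT_e^2)$, uniformly in time. For weak leads, two one-fold integrals enclose the exact result and never differ by more than 10%, whatever the other channels. We also obtain the modulation of the Gorin–Seligman expression as a function of one variable, asymptotically exact at all times.

## I. Introduction

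The Verbaarschot–Weidenmüller–Zirnbauer (VWZ) integral [1] gives the correlation of two scattering amplitudes in a chaotic system with time-reversal symmetry. It is exact, but its dependence on the transmission coefficients $T_e$ is hard to read, and it is normally evaluated numerically [2,3].

Several limits are understood. Verbaarschot derived asymptotic expansions [4]. Harney, Dittes and Müller studied the time dependence, the power-law tail and the one-channel case [5]. Frahm [6] and Savin and Sokolov [7] identified the time at which exponential decay fails. Gorin and Seligman (GS) wrote the Fourier transform as a double integral and compared it with a rescaled Breit–Wigner model [8], which was later applied to cross sections [9]. Recent work on the Ericson transition concerns distributions at a single energy [10].

The closest work is that of Ericson [11], who approximated the VWZ function at all times by the GS expression times a square-root modulation factor. His derivation assumes that no channel dominates, linearizes in the couplings of the observed channels, and joins two regimes by interpolation. It gives no error bound. The interpolated formula keeps a finite relative error even for infinitely many channels, and we show that this error reaches 60%.

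Here that approximation is replaced by formulas with proven accuracy. The VWZ integral is the only input. We keep two ideas of Ref. [11]: the choice of expansion variable, and the observation that part of the VWZ weight acts as an extra channel with $T=1$. The new step is to integrate along the curves on which that channel's factor is constant.

Sec. II fixes the notation.

Sec. III derives the exact form of the weight in the new coordinates.

Sec. IV bounds the variation of the integrand along each curve.

Sec. V gives the results, and Sec. VI compares them with Ref. [11]. Two appendices contain the estimates.

## II. The VWZ Function in the Time Domain

There are $M$ channels $e$. The observed ones, called leads, are $a,b,c,d$. The mean level spacing is 1, and $\tilde C(\tau)=\int d\epsilon\,e^{2\pi i\epsilon\tau}C(\epsilon)$. Put $t=2\tau>0$.

In Eq. (8.10) of Ref. [1], the Fourier transform imposes $\lambda_1+\lambda_2+2\lambda=t$. Take $\lambda_1\ge\lambda_2$ and define

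$$p=\lambda_1\lambda_2,\qquad y=(\lambda+\lambda_1)(\lambda+\lambda_2),\qquad \operatorname{str}f=f(\lambda_1)+f(\lambda_2)-2f(-\lambda).$$

Then [8,11]

$$\tilde C_{ab;cd}=\delta_{ab}\delta_{cd}\langle S_{aa}\rangle\langle S^*_{cc}\rangle T_aT_c\,I^{(1)}+(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})T_aT_b\,I^{(2)},\tag{1}$$

$$I^{(1)}=\int d\mu\,J_{T_a}J_{T_c}F,\qquad I^{(2)}=\int d\mu\,L_{T_a,T_b}F,\tag{2}$$

$$d\mu=\frac{\lambda(1-\lambda)\,d\lambda\,dp}{2y^2\sqrt{p(1+t-2\lambda+p)}},\qquad 0<\lambda<\min(1,\tau),\quad 0<p<(\tau-\lambda)^2.\tag{3}$$

The channel and lead factors are

$$\begin{gathered}F=\prod_eZ_{T_e}^{-1/2},\qquad Z_T=\frac{(1+T\lambda_1)(1+T\lambda_2)}{(1-T\lambda)^2},\\ J_T=\operatorname{str}\frac{z}{1+Tz},\qquad L_{T,T'}=\operatorname{str}\frac{z(1+z)}{(1+Tz)(1+T'z)}.\end{gathered}\tag{4}$$

We write either integral as $I=\int d\mu\,\Psi$, with $\Psi=\ell F$ and $\ell$ the lead factor. A subscript 0 on $\Psi,\ell,F$ denotes the value at the corner $\lambda=p=0$. In the two cases $\Psi_0$ equals $t^2P_{ac}$ and $t(1+t)P_{ab}$, where

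$$P_{ab}=(1+tT_a)^{-1}(1+tT_b)^{-1}\prod_e(1+tT_e)^{-1/2}.\tag{5}$$

The inelastic GS expression is $T_aT_bP_{ab}$. Up to a factor $t^2$, the expansion variable of Ref. [11] is

$$w=\tfrac12(t^2-\operatorname{str}z^2)=y+t\lambda.\tag{6}$$

Note that $L_{0,0}=t(1+t)-2w$ and $J_0=L_{0,1}=t$.

## III. Basic Identities

We replace $p$ by $Z\equiv Z_1$ and call a level curve of $Z$ an *arc*. Define

$$B=Z-1,\quad W=B-t,\quad D^2=B^2-WZ=1+(t-1)Z,\quad Y=W-B\lambda.\tag{7}$$

Direct substitution gives

$$p=W-2B\lambda+Z\lambda^2,\quad y=(1-\lambda)Y,\quad Wp=Y^2-D^2\lambda^2,\quad Bw=Y^2+tW.\tag{8}$$

On the edge $p=0$, $Z$ increases with $\lambda$. Each arc therefore starts at a unique edge point $\lambda=\Lambda$, with $0<\Lambda<\min(1,\tau)$. A superscript $\circ$ denotes values at that point. With $s=t-2\Lambda$ and $x^2=W/Z=1-(1+t)/Z$,

$$\begin{gathered}Z=\frac{1+s}{(1-\Lambda)^2},\qquad B=\frac{t-\Lambda^2}{(1-\Lambda)^2},\qquad D=\frac{t-\Lambda}{1-\Lambda},\\ x^2=\frac{\Lambda[2t-(1+t)\Lambda]}{1+s},\qquad Y^\circ=D\Lambda,\qquad w^\circ=\Lambda(2t-\Lambda).\end{gathered}\tag{9}$$

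Put $\zeta=\sqrt Z$. The condition $p\le(\tau-\lambda)^2$ shows that the arc is the interval $\lambda_m\le\lambda\le\Lambda$, with $\lambda_m=\max[0,\,1-\tau/(\zeta-1)]$. Both $Y$ and $w$ increase away from the edge.

In these variables $d\mu=\lambda\,d\lambda\,dZ/(2Y^2\sqrt{pZ})$. This is a total derivative along the arc, because

$$\frac{\partial}{\partial\lambda}\frac{\sqrt p}{Y}=-\frac{D^2\lambda}{Y^2\sqrt p}.\tag{10}$$

By Eq. (8) we may set $\sin\psi=\sqrt{Wp}/Y$ and $\cos\psi=D\lambda/Y$. Using $(1-x^2)D^2=t^2-x^2$, we obtain

$$d\mu=\frac{dZ\,d(\sin\psi)}{2D^2\sqrt{WZ}}=\frac{dx\,d(\sin\psi)}{t^2-x^2},\qquad 0\le\sin\psi\le\sigma.\tag{11}$$

The upper limit is the value at $\lambda_m$:

$$\sigma=1\quad(\zeta\le1+\tau),\qquad \sigma=\frac{\sqrt W\,[1-(1-\tau)\zeta]}{\tau(\zeta-1)^2}\quad(\zeta>1+\tau).\tag{12}$$

Let $\langle\cdot\rangle_Z$ denote the arc average, uniform in $\sin\psi$. Then exactly $I=\int d\nu\,\langle\Psi\rangle_Z$, where

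$$d\nu=\frac{\sigma\,dx}{t^2-x^2}=n(\Lambda)\,d\Lambda,\qquad n=\frac{\sigma(1-\Lambda)}{(t-\Lambda)(1+s)\,x}.\tag{13}$$

By Eq. (10), the average of $Y^2$ requires only $\int\lambda\,d\lambda/\sqrt p$. With $p_m=p(\lambda_m)$,

$$\langle Y^2\rangle_Z=\frac{\sqrt W D^2}{\sigma Z}\left[\frac{B}{\zeta}\operatorname{arsinh}\frac{\sqrt{Zp_m}}{D}-\sqrt{p_m}\right],\qquad \lambda_*=\frac{W-\langle Y^2\rangle_Z^{1/2}}{B}.\tag{14}$$

Since $w$ is affine in $Y^2$, $\lambda_*$ is the point of the arc where $w$ takes its mean value. We write

$$\Delta w=w-w^\circ\ge0,\qquad \delta=\langle\Delta w\rangle_Z=\frac{\langle Y^2\rangle_Z-D^2\Lambda^2}{B}.$$

## IV. Strategy for the Bounds

We parametrize each arc by $w$. Let $(z_1,z_2,z_3)=(\lambda_1,\lambda_2,-\lambda)$, with weights $m_i=(1,1,-2)$. Along an arc, $\operatorname{str}z$ and $\operatorname{str}\ln(1+z)$ are fixed. The numbers $c_i=m_i\,dz_i/(1+z_i)$ therefore obey $\sum c_i=\sum c_iz_i=0$, so they are proportional to the weights of the second divided difference $[\,\cdot\,]$ at $z_1,z_2,z_3$. The case $f=z^2$ fixes the constant:

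$$\partial_w\operatorname{str}f=-[(1+z)f'(z)].\tag{15}$$

Put $r=1-T$ and $\chi=(1+Tz)^{-1}$. For $\ln Z_T$, $J_T$ and $L_{T,T}$, the function $(1+z)f'$ is, respectively,

$$1-r\chi,\qquad \frac{\chi-r\chi^2}{T},\qquad \frac{(1+r)\chi-r(3+r)\chi^2+2r^2\chi^3}{T^2}.$$

Define $\Pi_T=\prod_i(1+Tz_i)$, and let $H_k$ be the complete symmetric polynomial of degree $k$ in $u_i=r\chi(z_i)$. Since $r^k[\chi^{k+1}]=T^2H_k/\Pi_T$,

$$\partial_w\ln Z_T=\frac{rT^2}{\Pi_T},\qquad \partial_wJ_T=\frac{T(H_1-1)}{\Pi_T},\qquad \partial_wL_{T,T}=-\frac{Q}{\Pi_T},\tag{16}$$

with $Q=1+r-(3+r)H_1+2H_2$. The case $T=0$ follows by continuity.

**Channel factor.** As $w$ grows, $Z_T$ does not decrease and $\lambda$ falls. Hence $\Pi_T=(1-T\lambda)^3Z_T$ does not decrease from its edge value $\Pi_T^\circ=(1-T\Lambda)(1+Ts)$. It follows that $F$ is a nonincreasing convex function of $w$ on every arc, for every set of channels.

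**Lead factors.** We have $u_1,u_2\in[0,r]$ and $u_3\in[r,1]$, so $|H_1-1|\le2$. The inequality $H_2\ge\frac23H_1^2$ gives $Q\ge1+r-3(3+r)^2/16\ge-1$. Also, $Q$ is convex in the $u_i$, and its values at the vertices of their range are

$$0,\quad r^2-r,\quad 4r^2-2r,\quad (1-r)^2,\quad 1-5r+4r^2,\quad 1-8r+9r^2.$$

Thus $|Q|\le2$.

Unequal leads are covered because $L_{T_a,T_b}$ is the mean of $L_{T,T}$ over $T$ between $T_a$ and $T_b$, and $1/\Pi_T^\circ$ is convex in $T$. For the product of two $J$'s, concavity of $g(z)=z/(1+Tz)$ gives

$$J_T\le2g(\tau-\lambda)-2g(-\lambda)\le2g(s/2)-2g(-\Lambda)\le2J_T^\circ.$$

Combining these facts, on every arc

$$|\ell-\ell^\circ|\le\beta\,\Delta w,\qquad |\Psi-\Psi^\circ|\le F^\circ(\beta+V\ell^\circ)\,\Delta w,\tag{17}$$

where

$$V=\sum_e\frac{(1-T_e)T_e^2}{2\Pi^\circ_{T_e}},\quad \beta^{(1)}=\frac{3T_aJ^\circ_{T_c}}{\Pi^\circ_{T_a}}+\frac{3T_cJ^\circ_{T_a}}{\Pi^\circ_{T_c}},\quad \beta^{(2)}=\frac1{\Pi^\circ_{T_a}}+\frac1{\Pi^\circ_{T_b}}.\tag{18}$$

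We also need the slopes along the edge:

$$\frac{dw^\circ}{d\Lambda}=2(t-\Lambda),\qquad -\frac{d\ln F^\circ}{d\Lambda}=(t-\Lambda)\sum_e\frac{T_e^2}{\Pi^\circ_{T_e}}.\tag{19}$$

## V. Explicit Results

### A. Exact solution at ideal coupling

Let all $T_e=1$. Then $\langle S_{aa}\rangle=0$, and only $I^{(2)}$ contributes. Define $G_M=t\int d\mu\,Z^{-M/2}$.

Rescale $\lambda$ by $t$ and $p$ by $t^2$. The measure $t\sqrt Z\,d\mu$ is then independent of $t$, and $t\,\partial_t\ln Z=L_{1,1}$. The moving boundary $\lambda=1$ contributes nothing, since $Z^{-(M+1)/2}$ vanishes there. Therefore

$$I^{(2)}=-\frac1{M+1}\frac{dG_M}{d\tau}.\tag{20}$$

Derivative relations of this type also follow from unitarity [5]. What is new is that Eq. (13) evaluates $G_M$. For $\zeta>1+\tau$ use $2\zeta[1-(1-\tau)\zeta]=D^2-(\zeta-1)^2$ and $v=1/\zeta$. The result is

$$\begin{aligned}G_M={}&\frac{t}{(1+t)^{M/2}}\int_0^{\tau/(1+\tau)}\frac{(1-x^2)^{M/2}}{t^2-x^2}\,dx\\&+\int_{\max(0,1-\tau)}^{1/(1+\tau)}v^{M+1}\left[\frac1{(1-v)^2}-\frac1{v^2+t-1}\right]dv.\end{aligned}\tag{21}$$

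Both integrals are elementary for every integer $M$. As a check, $tG_0$ equals $2\tau-\tau\ln(1+t)$ for $\tau<1$ and $2-\tau\ln[(t+1)/(t-1)]$ for $\tau>1$. This is the closed-system form factor $1-b_1(\tau)$.

For two channels, with $\theta$ the step function,

$$3I^{(2)}=\frac2{(1+t)^2}+\frac{1-t}{1+t}+\ln\frac{(1+\tau)^2}{1+t}+\theta(\tau-1)\left[\Big(1-\frac1\tau\Big)^2+\ln\frac{t-1}{\tau^2}\right].\tag{22}$$

At large times Eq. (21) has a convergent expansion in $\tau^{-1/2}$, which may be differentiated termwise. It gives

$$\lim_{\tau\to\infty}\frac{I^{(2)}}{P_{ab}}=\frac{M+2}{M+1}\,\frac{\sqrt\pi\,\Gamma(M/2+1)}{2\,\Gamma(M/2+3/2)}.\tag{23}$$

### B. Arbitrary coupling

Evaluating the integrand at one point of each arc gives two one-fold integrals of elementary functions:

$$I^\circ=\int d\nu\,\Psi^\circ,\qquad I_*=\int d\nu\,\Psi\big|_{\lambda=\lambda_*}.\tag{24}$$

The second is exact whenever $\Psi$ is affine in $w$, and in particular in the limit of isolated resonances. Define

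$$\gamma=\sum_e\frac{tT_e^2}{1+tT_e},\qquad \eta=\min(1,\tau,1/\gamma).\tag{25}$$

**For all $\tau$, $M$ and $T_e$, and for both $I^{(1)}$ and $I^{(2)}$,**

$$|I-I^\circ|\le E,\qquad |I_*-I^\circ|\le E,\qquad E=\int d\nu\,F^\circ(\beta+V\ell^\circ)\,\delta,\tag{26}$$

$$I=I_*\,[1+O(\eta^2)],\qquad \eta^2\le\frac{3}{2\sum_eT_e^2}.\tag{27}$$

Here and below, the constants implied by $O(\cdot)$ are absolute: they do not depend on $\tau$, $M$ or any $T_e$.

Equation (26) follows from Eq. (17), since $\Delta w$ has mean $\delta$ and equals $\delta$ at $\lambda_*$. The bound on $\eta^2$ follows from $\gamma\ge\frac23\min(1,\tau)\sum_eT_e^2$. The first part of Eq. (27) is proved in Appendix B.

### C. Weak leads

In the weak-lead limit, $\ell$ is $J_0^2$ or $L_{0,0}$, while $F$ remains arbitrary. **For all times and any set of channels,**

$$\tfrac9{10}I^\circ\le I_*\le I\le I^\circ.\tag{28}$$

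The harmonic mean of $I_*$ and $I^\circ$ is therefore always within $1/19$, or 5.3%, of the exact value.

To prove Eq. (28), note that $\Psi$ is a product of nonnegative, nonincreasing convex functions of $w$. Convexity and Jensen's inequality give

$$\Psi^\circ+\delta\,(\partial_w\Psi)^\circ\le\Psi|_{\lambda_*}\le\langle\Psi\rangle_Z\le\Psi^\circ.$$

Comparing Eqs. (16) and (19), and using $r\le1$,

$$-(\partial_w\Psi)^\circ\le-\frac{1}{2(t-\Lambda)}\frac{d\Psi^\circ}{d\Lambda}.$$

Let $N(\Lambda)=\int_0^\Lambda n\,d\Lambda'$. Appendix A shows that $n\delta/[2(t-\Lambda)]\le N/10$. Hence

$$I^\circ-I_*\le\frac1{10}\int N\Big(-\frac{d\Psi^\circ}{d\Lambda}\Big)d\Lambda\le\frac{I^\circ}{10},$$

where the last step is an integration by parts. This proves Eq. (28).

For leads of finite strength, let $\vartheta$ be the larger of their transmission coefficients. Appendix B shows that

$$1-O(\vartheta\eta)\le I/I_*\le\tfrac{10}9+O(\vartheta\eta).\tag{29}$$

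The correction is small at all times if $\vartheta^2\ll\max(1,\sum_eT_e^2)$. This holds in particular when no lead dominates, as assumed in Ref. [11].

### D. A modulation function of one variable

A simpler formula follows if one power of $\eta$ is given up. **For all parameters,**

$$I^{(2)}=P_{ab}\,\Phi(\alpha)[1+O(\eta)],\qquad I^{(1)}=\frac{t}{1+t}P_{ac}\,\Phi(\alpha)[1+O(\eta)],\tag{30}$$

where

$$\alpha=\frac{\tau^2}{1+2\tau}\sum_e\frac{T_e^2}{1+2\tau T_e},\qquad \Phi(\alpha)=\int_0^1\frac{e^{-\alpha\xi/2}\,d\xi}{(4-\xi)\sqrt\xi}+\int_1^3\frac{(3-\xi)e^{-\alpha\xi/2}\,d\xi}{2(4-\xi)}.\tag{31}$$

The proof is in Appendix B. One has $\Phi(0)=1$, and $\Phi\sim(\pi/8\alpha)^{1/2}$ at large $\alpha$.

The function itself has appeared before: $\Phi(\alpha)=e^{-\alpha}C_1(\alpha/2)$, where $C_1$ is Frahm's double integral for the survival probability at $\tau\lesssim(\sum_eT_e)^{-1/3}$ [6]. Equation (30) shows that, with the argument (31), it governs the amplitude correlations at all times.

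## VI. Discussion

The results bear on earlier work in three ways.

1. *Many channels.* Let $M\to\infty$ at ideal coupling, with $\tau^2M=\alpha$ fixed. The interpolation formula of Ref. [11] gives the modulation $(1+\alpha)^{-1/2}$, whereas the exact limit is $\Phi(\alpha)$. Their ratio tends to $\sqrt{8/\pi}\approx1.60$ at large $\alpha$. The factor $2/\sqrt\pi\approx1.13$ quoted in Ref. [11] applies only for $\tau\gg1$. The separate strong-damping formula of that paper agrees with Eq. (30) at leading order. In the same many-channel limit, the relative error of $I_*$ is $O(1/M)$ at all times.

2. *Strong leads.* At ideal coupling and $\tau\to\infty$, the interpolation formula gives $(M/2-1)^{-1/2}$ in place of Eq. (23). For $M=10$ this is $0.5$, against the exact $0.403$. For $M=2$, outside its intended range, it diverges. The exact value there is $8/9$, and even the cruder integral $I^\circ$ gives $\pi/2-2/3\approx0.904$.

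3. *Energy domain.* Since $I\ge0$, a relative error bound that is uniform in $\tau$ survives the Fourier transform. For an inelastic amplitude, the error in $C(\epsilon)$ is at most the same fraction of $C(0)$, for every $\epsilon$. The average fluctuating cross section $C(0)$ thus has the same relative accuracy.

Two limitations remain. The absolute constants in Eqs. (27), (29) and (30) have not been evaluated, so for a few channels with strong, nonideal leads the numerical guarantee is the integral $E$ of Eq. (26). Also, nothing is proved here about four-point functions.

## Appendix A: The Constant 1/10

Put $\kappa=D/(B+D)$. Equation (9) gives $D/B\le1-\Lambda$, so

$$\kappa\le\kappa_0\equiv\frac{1-\Lambda}{2-\Lambda}\le\frac12.$$

From $Y=W-B\lambda$ and $\lambda=Y\cos\psi/D$ we get $Y=D\Lambda/[\kappa+(1-\kappa)\cos\psi]$. We first show that

$$\delta\le\tfrac25\sqrt{2\kappa}\,D\Lambda^2\qquad\text{and}\qquad\delta\le s^2/12.\tag{A1}$$

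Since $Y$ increases with $\psi$, extending the average to $\sigma=1$ can only raise it. Put $q=1-2\kappa$ and $u=\tan(\psi/2)$. Then

$$\frac{\delta}{D\Lambda^2}\le\frac{1-q}{1+q}\left[2\int_0^1\frac{(1-u^2)\,du}{(1-qu^2)^2}-1\right].$$

The bracket has Taylor coefficients $c_0=\frac13$ and $c_k=4(k+1)/[(2k+1)(2k+3)]$ for $k\ge1$. Compare these with the coefficients $c'_k$ of $\frac25(1+q)(1-q)^{-1/2}$, which begin $\frac25,\frac35,\frac7{20},\frac{11}{40},\frac{15}{64}$. For $k\le4$, $c_k\le c_k'$ by inspection. For $k\ge4$, $(2k+1)c_k<2$, while $(2k+1)c_k'$ increases from $135/64$. This proves the first inequality.

For the second, $\Delta w$ is a convex function of $\sin^2\psi$ that vanishes at $\psi=0$. Its mean is thus at most one third of its maximum. Moreover $w\le\tau^2+t\lambda\le\tau^2+t\Lambda$, so $\Delta w\le s^2/4$.

Next, $\sigma$ is nonincreasing, because for $\zeta>1+\tau$

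$$\frac{d\ln\sigma}{d\zeta}=-\frac{(\zeta-1-\tau)\,[4\tau+(t-1)(\zeta-1)]}{(\zeta-1)\,W\,[1-(1-\tau)\zeta]}\le0.$$

(For $t<1$, use $\zeta-1\le2\tau$.) Hence $N\ge\sigma x/t^2$. Equations (9) and (13), with $2t-(1+t)\Lambda\ge(2-\Lambda)(t-\Lambda)$, give

$$R\equiv\frac{n\,\delta}{2(t-\Lambda)N}\le\frac{\kappa_0t^2\,\delta}{2\Lambda(t-\Lambda)^3}.$$

Let $\omega=(t-\Lambda)/\Lambda$. Insert the two bounds (A1), using $\Lambda/(2-\Lambda)=1-2\kappa_0$ and $ts\le(t-\Lambda)^2$:

$$R\le\tfrac15\sqrt{2\kappa_0}\,(1-2\kappa_0)(1+1/\omega)^2,\qquad R\le\kappa_0\omega/24.$$

If $\kappa_0\omega\le12/5$, the second bound gives $R\le1/10$. Otherwise $(1+1/\omega)^2\le(1+5\kappa_0/12)^2\le1+\kappa_0$. The function $\frac15\sqrt{2\kappa_0}(1-2\kappa_0)(1+\kappa_0)$ is largest at $\kappa_0=1/5$, where it is below $0.092$. So $R\le1/10$ in both cases.

## Appendix B: Uniform Error Estimates

The symbol $\lesssim$ hides absolute constants. Put $\nu_0=t^{-3/2}(1+t)^{-1/2}$.

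**Preliminaries.** Throughout the domain,

$$\frac t2\le t-\Lambda\le t,\qquad \frac t2\le 2t-(1+t)\Lambda\le2t,\qquad 1\le\frac{1+Tt}{1+Ts}\le3.$$

Hence $n\lesssim\nu_0(1-\Lambda)\Lambda^{-1/2}$. The reverse inequality holds for $\Lambda\le\eta/7$, where $W\le\tau^2$ and so $\sigma=1$. Equation (19) gives

$$\gamma/2\le-d\ln F^\circ/d\Lambda\le3\gamma/(1-\Lambda).$$

For fixed $k\ge0$ and $c>0$ it follows that

$$\int d\nu\,\Lambda^k(1-\Lambda)^{-3/2}e^{-c\gamma\Lambda}\lesssim\nu_0\,\eta^{k+1/2}.\tag{B1}$$

If $f(0)=0$, Taylor's formula gives

$$\operatorname{str}f=f(t)-\int_{-\lambda}^tf''(z)K(z)\,dz.\tag{B2}$$

Here $K$ is continuous and piecewise linear. At $z=-\lambda,0,\lambda_2,\lambda_1,t$ it takes the values $0,\,2\lambda,\,2\lambda+\lambda_2,\,2\lambda+\lambda_2,\,0$, and its integral is $w$. Since

$$w-\tau(2\lambda+\lambda_2)=\lambda(t-\lambda)+(\lambda_1-\tau)\lambda_2\ge\lambda(\lambda_1+\lambda)\ge0,$$

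we have $K\le w/\tau$.

The lead functions $g=z\chi$ and $h=z(1+z)\chi^2$ increase for $z>0$. They obey $g''=-2T\chi^3$ and $h''=6r\chi^4-2(1+r)\chi^3$, so both second derivatives are $O(\chi^3)$. It suffices to estimate $J_T$ and $L_{T,T}$, because $L_{T_a,T_b}$ is a mean of the latter.

**The region $\Lambda\le1/2$.** Here $\kappa\ge1/8$, so $Y\le8D\Lambda$. This gives $\Delta w\lesssim t\Lambda^2$, $w\lesssim t\Lambda$ and $V\Delta w\lesssim\gamma\Lambda^2$. Also,

$$\int_{-\lambda}^t\chi^3dz\lesssim\frac t{1+Tt}=g(t)\le h(t),$$

so Eq. (B2) yields $\ell=\ell_0[1+O(\Lambda)]$.

Since $2\lambda+\lambda_2\lesssim\Lambda$, each $z_i$ moves by $O(\Lambda)$ along an arc. So do $\ln\Pi_T$, $H_1$ and $Q$. Integrating Eq. (16) then gives

$$\ell=\ell^\circ+(\partial_w\ell)^\circ\Delta w+O(\ell_0\Lambda^3),\qquad \ln(F^\circ/F)=V\Delta w\,[1+O(\Lambda)],$$

with $(\partial_w\ell)^\circ\Delta w=O(\ell_0\Lambda^2)$. Thus $\Psi$ is affine in $w$ up to an error

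$$O\big(\Psi_0\,e^{-\gamma\Lambda/2}\,[(1+\gamma)\Lambda^3+\gamma^2\Lambda^4]\big).$$

The affine part contributes equally to $I$ and $I_*$. By Eq. (B1) and $\gamma\eta\le1$, the rest contributes $O(\Psi_0\nu_0\eta^{5/2})$.

**The region $\Lambda>1/2$.** This occurs only for $t>1$, where $h(t)\ge g(t)\ge1/2$. Equation (A1) gives $\delta\lesssim t(1-\Lambda)^{-1/2}$. The edge values obey

$$J_T^\circ\lesssim\frac{g(t)}{1-T\Lambda},\qquad L^\circ_{T,T}\lesssim\frac{h(t)}{1-\Lambda}.$$

With Eq. (18), for either correlation function,

$$\ell^\circ+\beta\delta\lesssim\frac{\ell_0\,(1-\Lambda)^{-3/2}}{1-T_a\Lambda}.$$

Separating the factor of channel $a$, which contributes at most 1 to $\gamma$, gives $F^\circ\lesssim F_0(1-T_a\Lambda)e^{-\gamma\Lambda/2}$. Now $\Psi\le F^\circ(\ell^\circ+\beta\Delta w)$, and this bound is affine in $w$. By Eq. (B1) with $k=2$, this region contributes $O(\Psi_0\nu_0\eta^{5/2})$ to each of $I$ and $I_*$.

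**Lower bound and Eq. (27).** For $\Lambda\le\eta/7$ we have $F\gtrsim F_0$ and $\lambda_1\ge3t/7$. Keeping only the positive $\lambda_1$ terms of the lead factors gives $\ell\gtrsim\ell_0$. Therefore

$$I,\ I_*\gtrsim\Psi_0\nu_0\eta^{1/2}.\tag{B3}$$

Together with the two regional estimates, this proves Eq. (27).

**Proof of Eq. (29).** For $\vartheta>1/2$ the claim follows from Eq. (27). For $T\le1/2$ we show that

$$\left|\frac{L_{T,T}}{h(t)}-\frac{L_{0,0}}{t(1+t)}\right|+\left|\frac{J_T}{g(t)}-1\right|\lesssim\frac{Tw}t.$$

If $Tt\le1$, use Eq. (B2) with $\chi=1+O(Tt)$, $h''=2+O(T+Tt)$ and $\int K\,dz=w$. If $Tt>1$, use $K\le w/\tau$, $\int\chi^3dz\lesssim1/T$, $g(t)\ge1/(2T)$ and $h(t)\ge1/(4T^2)$.

Since $J_T\le2J_T^\circ\lesssim g(t)$, the estimate extends to the product of two $J$'s. Furthermore $\langle w\rangle_Z/t\lesssim\Lambda(1-\Lambda)^{-1/2}$. By Eqs. (B1) and (B3), both $I/\ell_0$ and $I_*/\ell_0$ differ from their weak-lead values, with the same $F$, by relative amounts $O(\vartheta\eta)$. Equation (28) then gives Eq. (29).

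**Proof of Eq. (30).** Put $\xi=(1+t)^2x^2/\tau^2$, and note that $\alpha=\gamma t/[4(1+t)]$. For $\Lambda\le1/2$, Eqs. (9) and (19) give

$$\ln(F_0/F)=\tfrac12\alpha\xi\,[1+O(\Lambda)].$$

Both $\ln(F_0/F)$ and $\alpha\xi$ are $\gtrsim\gamma\Lambda$. Hence, for some absolute $c>0$,

$$|\Psi/\Psi_0-e^{-\alpha\xi/2}|\lesssim(\Lambda+\gamma\Lambda^2)e^{-c\gamma\Lambda}.$$

The region $\Lambda>1/2$ is negligible for both terms, as above. So $I$ equals $\Psi_0\int d\nu\,e^{-\alpha\xi/2}$ up to $O(\Psi_0\nu_0\eta^{3/2})$, where

$$t(1+t)\,d\nu=\frac{\sigma\,d\xi}{\sqrt\xi\,[4-\xi/(1+t)^2]}.$$

For $\xi\le1$ we have $\sigma=1$, and this density differs from that of Eq. (31) by a relative amount $O(\xi t/(1+t))$.

For $\xi>1$ both densities have bounded mass. As $\tau\to0$, Eq. (12) gives $\sigma=\frac12\sqrt\xi\,(3-\xi)+O(\tau)$, and the range ends at $\xi=3+O(\tau)$. The two integrals over $\xi>1$ therefore differ by $O(\min(1,\tau)e^{-\alpha/2})$.

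Finally, up to absolute constants, $\eta$ is comparable to $\min(1,\tau)/(1+\alpha)$, while $\Phi$ and $t(1+t)\nu_0\eta^{1/2}$ are comparable to $(1+\alpha)^{-1/2}$. All three errors are thus $O(\eta)$ relative to the main term, which proves Eq. (30).
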